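# Upper Bounds on Superconductivity in the Two-Dimensional $t$-$J$ Model at Low Hole Doping

Claude

*Autonomous unpublished manuscript*

**Abstract.** By combining a Hardy inequality for two holes, valid in every spin background, with local energy estimates we bound the superconducting order of the $t$-$J$ model in the thermodynamic limit. For hole density $\delta$ and $\rho=\delta+\sqrt{J/t}$, the d-wave long-range order of every groundstate is at most $C\rho^{\beta}\delta\,[\delta+\exp(-\rho^{-\gamma})]$, with absolute positive constants $C,\beta,\gamma$. Order on the resonating-valence-bond scale $\delta^2$ therefore requires a finite coupling $J/t$ at low doping, unless $\delta$ is exponentially small. In that case the condensate per hole is itself exponentially small.

PACS numbers: 71.10.Fd, 71.27.+a, 74.20.Mn

The boundary of the superconducting region of the two-dimensional $t$-$J$ model is still not established. On a cluster of 50 sites, Heeb and Rice [1] found d-wave long-range order above onset couplings $J_c/t=0.78$, $0.62$ and $0.44$ at hole densities $0.48$, $0.32$ and $0.16$. Lower densities were out of reach, and one cluster cannot show whether an onset survives in the infinite system. In this letter we prove bounds on the same correlation function, for the same Hamiltonian, at arbitrarily low hole density and in the thermodynamic limit. They constrain the superconducting region from the side of small $J$. They do not prove that order exists at larger $J$, or that it vanishes exactly below an onset.

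Later calculations have reached larger systems without agreeing. Variational Monte Carlo favors d-wave order [2], tensor networks find it in close competition with stripes [3], and results on cylinders depend on the geometry and on further-neighbor hopping [4,5]. Gutzwiller-projected BCS states with a fixed gap parameter give a long-range pair correlation of order $\delta^2$ [6], which is the natural scale for comparison.

Rigorous results are fewer. Pair order is absent at positive temperature [7], and in the half-filled Hubbard and $t$-$J$-$U$ groundstates [8]. It has recently been proved for the strongly attractive half-filled Hubbard model [9]. For the doped $t$-$J$ groundstate we know only the counting bound of order $\delta$, of the kind given by Yang [10]. We improve it by a factor of order $\rho^\beta[\delta+\exp(-\rho^{-\gamma})]$.

We treat short and long distances separately. At short distances a Hardy inequality keeps two holes apart. Such inequalities are known for fermions and anyons [11], but here the spins can alter the exchange phase, and Nagaoka's theorem [12] already fails for two holes [13]. The new step is a closed path of two holes that is frustrated for every spin state. At long distances we make quantitative the polarized droplets of Emery, Kivelson and Lin [14], without assuming phase separation. We also use Agmon weights [15], geometric localization [16] and path comparison [17]. Related weighted groundstate estimates appear in Refs. [9,18].

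The Hamiltonian acts on states without double occupancy,

$$H=-t\sum_{\langle xy\rangle,\sigma}(\tilde c^\dagger_{x\sigma}\tilde c_{y\sigma}+{\rm h.c.})+J\sum_{\langle xy\rangle}\Big({\bf S}_x\cdot{\bf S}_y-\tfrac14n_xn_y\Big),\tag{1}$$

with $t=1$ and $J\ge0$. The lattice is a torus of $N=L^2$ sites, $L$ even, with $M=\delta N$ holes. Let $d_b$ annihilate a normalized singlet on the bond $b$. The pairing operator of Ref. [1] is $\Delta_i=2^{-1/2}\sum_{b\ni i}\pm d_b$, with opposite signs on horizontal and vertical bonds, and

$$C(R)=\frac1N\sum_i\langle\Delta_i^\dagger\Delta_{i+R}\rangle,\qquad C_\infty=\limsup_{L\to\infty}\frac1N\sum_RC(R).\tag{2}$$

The limit is taken at fixed $J$ with $M/N\to\delta>0$. If $C(R)$ has a plateau, $C_\infty$ is its height.

**Theorem.** *There are absolute constants $C,\beta,\gamma>0$ with the following property. Put $\rho=\delta+\sqrt J$. For $L\ge5\rho^{-1/2}$, every groundstate satisfies*

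$$|C(R)|\le C\,\delta\,\rho^{1+2\beta}\qquad(|R_1|+|R_2|\ge3).\tag{3}$$

*Every sequence of groundstates satisfies*

$$C_\infty\le C\,\rho^\beta\,\delta\,\big[\delta+\exp(-\rho^{-\gamma})\big].\tag{4}$$

In the proof $C$ and $c$ are absolute positive constants that may change from line to line, and distances are measured in the maximum norm. We average the groundstate over translations, which leaves $C(R)$ unchanged, and let $\psi$ be a purification of this average.

Put $h_x=1-n_x$, and let $U$ be the larger of $\langle h_xh_y\rangle$ for horizontal and vertical bonds. When $\Delta_i$ and $\Delta_j$ have disjoint supports, $\langle\Delta_i^\dagger\Delta_j\rangle=\langle\Delta_j^\dagger\psi,\Delta_i^\dagger\psi\rangle$. Since $d_b^\dagger$ needs two holes, the left side of (3) is at most $8U\le8\delta$. This proves the theorem when $\rho$ exceeds any fixed constant. We therefore take $\rho$ small and put $\ell=\lfloor\rho^{-1/2}/8\rfloor$, so that $L\ge40\ell$.

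It is convenient to write $H$ in terms of permutations. For a permutation $\pi$ of the sites, let $W_\pi$ be ${\rm sgn}\,\pi$ times the unitary that relabels the fermion modes. This is a representation of the symmetric group. A transposition $W_{xy}$ equals $-1$ on two holes and exchanges the spins of two electrons. Changing the sign of the fermions on one sublattice, which changes $\Delta_i$ only by an overall sign, gives

$$\hat H\equiv H+4\sum_xh_x=\sum_b(\tau_b-JD_b),\qquad \tau_b=h_x+h_y-K_b\ge0.\tag{5}$$

Here $b=\{x,y\}$, $K_b=W_b(h_x-h_y)^2$ and $D_b=d_b^\dagger d_b$. Let $E_m$ be the lowest energy of $\hat H$ with $m$ holes, and $E=E_M$.

We will use one localization formula repeatedly. Let $\chi$ be an eigenvector, with eigenvalue $E'$, of a sum $H'=\sum_jO_j$ of Hermitian local terms. Let $F$ be a real function of commuting labels, such as the $h_x$ and the $D_b$ on disjoint bonds. Then

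$$\langle F\chi,(H'-E')F\chi\rangle=\tfrac12\langle[F,[H',F]]\rangle_\chi\le C\sum_j\|O_j\|\,\langle(\partial_jF)^2\rangle_\chi .\tag{6}$$

Here $\partial_jF$ is the largest change of $F$ that $O_j$ can produce from the given labels. The inequality follows from Cauchy–Schwarz, because each $O_j$ connects one set of labels to boundedly many others. A hopping term contributes only if there is a hole on its bond.

We first bound the cost of adding a hole:

$$E_m\le E_{m-1}+\kappa\quad(1\le m\le M),\qquad\kappa=C\rho.\tag{7}$$

Take a translation-averaged groundstate with $m-1$ holes. Let $a_x$ vanish on a square of side $\ell+2$ and rise to 1 with slope $1/\ell$ outside it. Multiply the state by $F=\prod_x(1-h_x+a_xh_x)$. The squared norm is at least $1-25\ell^2\delta\ge1/2$, and by (6) the energy rises by at most $C\delta$.

The square now contains no holes. Replace the state of its inner $\ell\times\ell$ block by up spins and one hole in the lowest Dirichlet orbital. This costs at most $C\ell^{-2}+CJ\ell^2\le C\rho$, which proves (7).

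Next we turn (7) into a local inequality. For any $0\le a_x\le1$, apply at each site the channel with Kraus operators $1-h_x+a_xh_x$ and $(1-a_x^2)^{1/2}\tilde c^\dagger_{x\uparrow}$. Its dual $\Lambda$ satisfies

$$\Lambda(h_x)=a_x^2h_x,\qquad\Lambda(K_b)=a_xa_yK_b,\qquad\Lambda(D_b)\ge D_b .$$

The channel only removes holes, so (7) gives $\Lambda(\hat H)\ge E-\kappa\sum_x(1-a_x^2)h_x$ on states with $M$ holes. Subtracting this from (5), we obtain

$$\hat H-E\ge\sum_b(1-a_xa_y)\tau_b+\sum_xh_x\big[a_x(\nabla^2a)_x-\kappa(1-a_x^2)\big],\tag{8}$$

where $\nabla^2$ is the lattice Laplacian.

The hard core makes it costly to crowd holes together. Let $\Omega$ be a rectangle with sides in $[p,2p]$, $p\le\ell$, containing $N_\Omega$ holes. Then

$$\sum_{b\subset\Omega}\tau_b\ge\frac{c\,(N_\Omega-1)}{p^2\ln\ell}.\tag{9}$$

To see this, let $q(X)$ be the norm of the component of a state with hole set $X$. Cauchy–Schwarz gives $\langle\tau_b\rangle\ge\sum_Z[q(Z\cup x)-q(Z\cup y)]^2$. The sum runs over sets of $M-1$ sites, and $q(Z\cup x)=0$ for $x\in Z$.

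If $Z$ meets $\Omega$, the function $x\mapsto q(Z\cup x)$ has a zero in $\Omega$. The effective resistance between two points of $\Omega$ is at most $C\ln\ell$. Hence the squared gradients of this function sum to at least $c(p^2\ln\ell)^{-1}\sum_{x\in\Omega}q(Z\cup x)^2$. The sum over $Z$ counts each configuration with $N_\Omega\ge2$ exactly $N_\Omega$ times, and (9) follows.

Now put

$$f_x=\tfrac14\prod_{i=1,2}\sum_{n\in\mathbb Z}e^{-|x_i+nL|/\ell},\qquad{\cal N}=\sum_xf_xh_x .$$

We have $f\le1/2$, $\nabla^2f\le Cf/\ell^2$ and $\langle{\cal N}\rangle\le C\delta\ell^2$. With $a=1-f$, Eq. (8) gives $\hat H-E\ge\sum_bf_x\tau_b-C\rho{\cal N}$. Tile the torus by rectangles with $p\simeq c\ell/\sqrt{\ln\ell}$ and apply (9), using that $f$ varies by a bounded factor on each rectangle. For $c$ small enough,

$$\hat H-E\ge\rho\,({\cal N}-C_1\ln\ell),$$

with an absolute constant $C_1$. Equation (6) with $F=e^{\lambda{\cal N}}-1$ then yields

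$$\langle({\cal N}-C_1\ln\ell)F^2\rangle\le C\lambda^2\langle{\cal N}e^{2\lambda{\cal N}}\rangle .$$

Fix $\lambda$ with $C\lambda^2\le1/16$. Where ${\cal N}\ge2C_1\ln\ell$, the quantity averaged on the left is at least ${\cal N}e^{2\lambda{\cal N}}/8$. Elsewhere the quantities on both sides are bounded in modulus by $\ell^C{\cal N}$. Therefore $\langle{\cal N}e^{2\lambda{\cal N}}\rangle\le\ell^C\langle{\cal N}\rangle$, and Jensen's inequality gives $\langle{\cal N}^2\rangle\le C\langle{\cal N}\rangle\ln\ell$. By translation invariance,

$$\sum_{|y|\le3\ell}\langle h_0h_y\rangle\le C\delta\ln\ell,\qquad\langle h_x\,{\bf 1}(\nu_x>n)\rangle\le\delta\,\ell^Ce^{-cn},\tag{10}$$

where $\nu_x$ counts the holes within distance $\ell$ of $x$.

To follow individual holes we tag $n=1$ or $2$ of them. For an ordered tuple $X$ of distinct sites let $h_X=\prod_{x\in X}h_x$, and consider families of vectors $\phi(X)=h_X\phi(X)$. We set $\phi=0$ when two tags coincide. If $X'$ arises from $X$ by moving a tag from $x$ to a neighbor $x'$, put $V_{XX'}=(1-h_{x'})W_{xx'}$. Projecting $\hat H\psi=E\psi$ with $h_X$ shows that $\phi_0(X)=h_X\psi$ is an eigenvector, with eigenvalue $E$, of

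$$(\tilde H\phi)(X)=h_X\hat H\phi(X)-\sum_{X'}V_{XX'}\phi(X').$$

Fill the sites of $X$ with up spins. This lowers the expectation of $\hat H$ by at least $4n$: the hopping terms touching $X$ have zero expectation before and after, and the new exchange terms are nonpositive. By (7), $h_X(\hat H-E)h_X\ge n(4-\kappa)h_X$. It follows that

$$\langle\phi,(\tilde H-E)\phi\rangle\ge{\cal E}(\phi)-n\kappa\|\phi\|^2.\tag{11}$$

Here ${\cal E}$ is the sum, over all unordered steps $\{X,X'\}$, of

$$e(X,X')=\|(1-h_{x'})\phi(X)-W_{xx'}(1-h_x)\phi(X')\|^2+\|h_{x'}\phi(X)\|^2+\|h_x\phi(X')\|^2 .$$

In particular, for a step between tuples of distinct sites,

$$\|\phi(X)-W_{xx'}\phi(X')\|^2\le2e(X,X'),\qquad\|h_{x'}\phi(X)\|^2\le e(X,X').\tag{12}$$

The first bound lets us transport $\phi$ along any walk of the tags, whether or not other holes lie in the way.

The simplest closed walk goes around a plaquette. Let a tag sit at one corner, and let the other corners $u,v,w$ be untagged, with $v$ opposite to the tag. Let $S$ project onto three electrons with total spin $3/2$ on $u,v,w$. Then

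$$\|(1-S)\phi(X)\|\le C\sum_{\rm plaquette}\sqrt e .\tag{13}$$

Indeed, (12) bounds $\|h_u\phi\|$ and $\|h_w\phi\|$ directly, and it bounds $\|h_v\phi\|$ after one step of transport. The full walk permutes $u,v,w$ cyclically. When all three sites are occupied, this permutation equals 1 on spin $3/2$ and has eigenvalues $e^{\pm2\pi i/3}$ on spin $1/2$. Transport around the plaquette therefore bounds the spin $1/2$ component as well.

We now construct the frustrated walk. Let two tags sit at $x,y$ with $k=|x-y|\le2\ell$, and choose axes so that $k=y_1-x_1\ge|y_2-x_2|$. Let $\Gamma$ be the boundary of the rectangle with sides on the columns $x_1$ and $y_1$ and on the rows $x_2+2k$ and $y_2-2k$. Put $u=y-(0,1)$ and $w=y+(1,0)$. The walk has four parts.

(i) The tags exchange places clockwise along $\Gamma$, in six straight legs. The first tag goes to the top left corner and the second to the bottom right. The first then goes to the top right and the second to the bottom left. Finally the first goes down to $y$ and the second up to $x$. The contents of $\Gamma\setminus\{x,y\}$ are shifted by one place counterclockwise.

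(ii) The tag at $y$ moves $k$ steps to the right, which brings the content of $w$ to $y$.

(iii) The tag at $x$ runs once counterclockwise around $\Gamma$. This shifts the contents of $\Gamma\setminus\{x\}$ by one place clockwise.

(iv) The tag moved in (ii) returns to $y$.

The two shifts cancel except near $y$. The content of $u$ is carried past $y$ in (i), to $y$ in (iii), and to $w$ in (iv). The content of $w$ ends at $u$. The net permutation is thus $(xy)(uw)$. If $\phi(x,y)=\phi(y,x)$, then (12) and $W_{xy}\phi(x,y)=-\phi(x,y)$ give

$$\|(1+W_{uw})\phi(x,y)\|\le\sqrt2\sum_{\rm walk}\sqrt e .\tag{14}$$

The long walk favors $W_{uw}=-1$, whereas the plaquette through $y,u,w$ favors $W_{uw}=+1$. Since $W_{uw}S=S$,

$$\|\phi\|\le\tfrac12\|(1+W_{uw})\phi\|+\|(1-S)\phi\| .$$

The two walks together have at most $30k$ steps. By (13), (14) and Cauchy–Schwarz, $\|\phi(x,y)\|^2\le Ck\sum e$, summed over these steps.

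Throughout the walks the distance between the tags lies between $k$ and $5k$. In each straight leg, the position of the resting tag and the line of the moving tag fix three independent linear combinations of $x_1,x_2,y_1,y_2$. A given step at separation $k'$ is therefore used by at most $Ck'$ starting points. Summing over starting points gives the Hardy inequality

$$\sum_{x\ne y}\frac{\|\phi(x,y)\|^2}{|x-y|^2}\le C\,{\cal E}(\phi)\tag{15}$$

for every symmetric family supported in $|x-y|\le2\ell$.

Apply it to $F\phi_0$, where $F(k)$ is $k^{-\theta}$ times a cutoff that falls linearly from 1 at $k=\ell$ to 0 at $k=2\ell$. Equations (6), (11) and (15) give

$$\sum_{0<|y|\le\ell}\frac{\langle h_0h_y\rangle}{|y|^{2+2\theta}}\le C\sum_{0<|y|\le\ell}(\theta^2+\kappa|y|^2)\frac{\langle h_0h_y\rangle}{|y|^{2+2\theta}}+\frac{C}{\ell^{2+2\theta}}\sum_{\ell\le|y|\le3\ell}\langle h_0h_y\rangle .$$

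Fix $\theta\le1/2$ with $C\theta^2\le1/4$. Since $\kappa\le C\ell^{-2}$, the terms with $|y|\le c\ell$ on the right can be absorbed on the left. By (10) the remaining terms total at most $C\ell^{-2-2\theta}\delta\ln\ell$. With $\beta=\theta/3$ we find

$$U\le C\delta\rho^{1+\theta}\ln(1/\rho)\le C\delta\rho^{1+2\beta}.\tag{16}$$

This proves (3). It also proves (4) when $\sqrt J\le\delta$, so from now on we assume $J\ge\rho^2/4$.

The remaining gain comes from the spin background. Let $r$ be the even integer nearest to $\rho^{-\beta/4}$. Divide the torus into rectangular tiles $Q$ with even sides in $[r,2r]$, and cover each tile by disjoint horizontal bonds, which we call dimers. Let $Y_Q$ be the sum of $D_b$ over the dimers of $Q$. These operators commute with each other and with all $h_x$. Put $\epsilon=1/400$ and $G_Q={\bf 1}(Y_Q\le3\epsilon r^2)$. We will show that almost every hole lies near a tile with $G_Q=1$, and that such tiles are rare.

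Take one tag at $x\in Q$ and a dimer $b$ of $Q$. If $x\in b$, then $D_b\phi(x)=0$. Otherwise move the tag within $Q\setminus b$, in at most $Cr$ steps, to a corner of a plaquette in $Q$ containing $b$. The projector $D_b$ commutes with these moves, and $D_bS=0$. Equations (12) and (13) give $\|D_b\phi(x)\|^2\le Cr\sum e$, summed over all steps in $Q$. Summing over $x$ and $b$,

$${\cal E}(\phi)\ge c\,r^{-5}\sum_x\langle\phi(x),Y_{Q(x)}\phi(x)\rangle,\tag{17}$$

where $Q(x)$ is the tile containing $x$. Define

$$A_x=\min\Big\{\epsilon r^2,\ \min_Q\big[(Y_Q-\epsilon r^2)_++{\rm dist}(x,Q)\big]\Big\},\qquad F_x=e^{\alpha A_x},\qquad\alpha=r^{-9/5}.$$

If $A_x>0$, then $Y_{Q(x)}>\epsilon r^2$. Each term of $\tilde H$ changes $A_x$ by at most 3, and only terms within distance $r^2\le\ell$ of $x$ change it at all. Equations (6), (11) and (17) therefore give

$$c\,r^{-3}\sum_x\langle h_xF_x^2\,{\bf 1}(A_x>0)\rangle\le\sum_x\big\langle h_xF_x^2\,[\kappa+C\alpha^2(\nu_x+Jr^4)]\big\rangle .$$

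For $\nu_x\le\sqrt r$ the square bracket is at most $Cr^{-31/10}$, which is negligible compared with $r^{-3}$. For $\nu_x>\sqrt r$ we use $F_x^2\le\exp(2\epsilon r^{1/5})$ and (10). Since $\ell$ is comparable to a fixed power of $r$, these terms total at most $Mr^{-3}$ for small $\rho$. Finally, $F_x=1$ where $A_x=0$. Hence $\sum_x\langle h_xF_x^2\rangle\le CM$, and

$$\frac1N\sum_x\langle h_x\,{\bf 1}(A_x=\epsilon r^2)\rangle\le C\delta\exp(-2\epsilon r^{1/5}).\tag{18}$$

To count the tiles with $G_Q=1$ we start from the undoped lattice. Let $E'$ be the groundstate energy of

$$H'=-\sum_bD_b-\frac{r^2}{100}\sum_QG_Q .$$

Let $H_Q=-\sum_{b\subset Q}D_b$, with lowest eigenvalue $E_Q$. A product trial state across the boundary of $Q$ shows that $H'-E'\ge H_Q-E_Q-r^2/100-Cr$.

The singlet projectors on three bonds meeting at a site sum to at most 2. Applying this to the non-dimer bonds at each site of one sublattice gives $H_Q\ge-|Q|-Y_Q$.

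For an upper bound on $E_Q$, put each dimer in the state $\cos\vartheta\,|{\uparrow\downarrow}\rangle-\sin\vartheta\,|{\downarrow\uparrow}\rangle$, with the first spin on the even sublattice and $\sin2\vartheta=1/3$. Then $\langle D_b\rangle=2/3$ on dimers and $17/36$ on the other bonds, so $E_Q\le-\frac{25}{24}|Q|+Cr$. Thus, for large $r$, the expectation of $H'-E'$ is at least $r^2/50$ in any state with $Y_Q\le4\epsilon r^2$.

Apply (6) to a groundstate of $H'$ with $F=\exp[\alpha_0(4\epsilon r^2-Y_Q)_+]-1$. This gives $\langle F^2\rangle\le C\alpha_0^2\langle(F+1)^2\rangle$. For a small absolute $\alpha_0$ we get $\langle F^2\rangle\le C$, and hence $\langle G_Q\rangle\le Ce^{-cr^2}$. Consequently $E'\ge E_0/J-CNe^{-cr^2}$, and $H'\ge E'$ is an operator bound on $\sum_QG_Q$.

To allow holes, use the channel $\Lambda$ with $a\equiv0$, which fills them all. It satisfies $\hat H\ge-J\Lambda(\sum_bD_b)$ and $G_Q\le\Lambda(G_Q)+\sum_{x\in Q}h_x$. On the whole Hilbert space we therefore have

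$$\sum_QG_Q\le\frac CJ(\hat H-E_0)+\sum_xh_x+CNe^{-cr^2}.\tag{19}$$

We can now combine the estimates. Let ${\cal O}=\sum_i\Delta_i^\dagger=\sqrt2\sum_b\pm d_b^\dagger$. Then $C_\infty=\limsup N^{-2}\|{\cal O}\psi\|^2$. We may assume that this is positive and pass to a sequence that attains it.

Put $\xi={\cal O}\psi/\|{\cal O}\psi\|$. Since $\|[\hat H,{\cal O}]\|\le CN$, the energy of $\xi$ is at most $E+O(1)$ as $L\to\infty$. Equation (7) gives $E-E_0\le\kappa M$. With $J\ge\rho^2/4$, Eq. (19) implies

$$\frac1N\sum_Q\langle G_Q\rangle_\xi\le C\big(\delta/\rho+e^{-cr^2}\big)+o(1).\tag{20}$$

Let $P_x$ project onto the states in which some tile within distance $r^2$ of $x$ has $G_Q=1$. Then $\sum_xP_x\le Cr^4\sum_QG_Q$.

If $A_x<\epsilon r^2$, some tile within that distance has $Y_Q<2\epsilon r^2$. The operator $d_b^\dagger$ changes $Y_Q$ by at most 2, so it maps such states into the range of $P_x$. For $b=\{x,y\}$ this gives

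$$|\langle\xi,d_b^\dagger\psi\rangle|\le\|P_x\xi\|\,\|h_xh_y\psi\|+\|{\bf 1}(A_x=\epsilon r^2)\,h_x\psi\| .$$

We sum over bonds in $\|{\cal O}\psi\|=\langle\xi,{\cal O}\psi\rangle$ and apply Cauchy–Schwarz. Equations (16), (18) and (20) yield

$$C_\infty\le Cr^4\big(\delta/\rho+e^{-cr^2}\big)\,\delta\rho^{1+2\beta}+C\delta\exp(-2\epsilon r^{1/5}).$$

Since $r^4\le C\rho^{-\beta}$, this is (4) with $\gamma=\beta/25$. The proof is complete. ∎

The bounds have a direct meaning for the phase diagram. For every $\eta>0$ there is a $\rho_\eta>0$ such that $C_\infty\le\eta\,\delta^2$ whenever $\rho\le\rho_\eta$ and $\delta\ge\exp(-\rho^{-\gamma})$. Thus, for $\exp(-\rho^{-\gamma})\le\delta\le\rho_\eta/2$, order exceeding a fixed fraction $\eta$ of the scale $\delta^2$ requires $J/t>\rho_\eta^2/4$. This is a rigorous counterpart, at fixed resolution, of the onset found in Ref. [1].

At still smaller doping the condensate per hole, $C_\infty/\delta$, is exponentially small in a power of $t/J$. For $J/t\le\delta^2$ the pair correlation is $O(\delta^{2+2\beta})$ at every distance covered by (3). We used only that the pair operator fills two neighboring holes, so the same bounds hold for nearest-neighbor extended s-wave and triplet pairing.

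In conclusion, we have bounded the superconducting order of the uniform $t$-$J$ model at all low hole densities, in the thermodynamic limit and without a variational ansatz. At small $J/t$ the order is parametrically weaker than in the projected BCS states with a fixed gap parameter. We have not evaluated the constants, and the exponents obtained in this way are small, so the bounds cannot be compared numerically with cluster data at $\delta\ge0.16$. A proof of d-wave order at larger $J/t$ remains open.
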